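# Universal Equivariant Lefschetz Invariants for Topological Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the universal functorial Lefschetz invariant for endomorphisms of finite $G$-CW-complexes and of finitely dominated $G$-spaces. Here $G$ is any topological group, and the action need not be proper. For every $n$, we also determine the universal invariant among those that vanish on maps without periodic orbits of period at most $n$.

## Introduction

The Lefschetz number of a self-map is additive and homotopy invariant, and so are refinements such as the Reidemeister trace. Lück [L2] showed that all functorial invariants with these properties come from one class in a Grothendieck group of twisted endomorphisms. Weber [W1, Theorem 0.1] proved the equivariant version for finite proper $G$-CW-complexes with $G$ discrete.

This article has two aims. The first is to remove the hypotheses that $G$ is discrete and that the action is proper, and to allow finitely dominated spaces. This brings in, for example, actions of Lie groups and actions on trees with infinite stabilizers. The second is to determine which part of the universal invariant obstructs the removal of periodic orbits.

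For topological groups, Laitinen and Lück [LL] and Wruck [Wr] study universal invariants with values in a group independent of the space, so that fundamental groups do not enter. Their computations assume a linearity axiom, without which Wruck obtains generators. In the functorial theory, Küçük [Kü] computes the universal group and solves the realization problem for simply connected spaces without group action. We know of no determination of the functorial invariant beyond Weber's setting.

Fix a topological group $G$ and a conjugation invariant set $\mathcal F$ of closed subgroups. All $G$-CW-complexes have isotropy in $\mathcal F$. An endomorphism $f$ of $X$ induces an endofunctor $\phi$ of the fundamental category $\Pi(X)$. We define a class $u(X,f)$ in the Grothendieck group $U(X,f)$ of $\phi$-endomorphisms of finitely generated free $\mathbb Z\Pi(X)$-modules.

**Theorem 0.1.** *For every $G$ and $\mathcal F$, the pair $(U,u)$ is the universal functorial Lefschetz invariant for finite $G$-CW-complexes. With projective modules in place of free modules, it is the universal one for finitely dominated $G$-spaces.*

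Weber's theorem is the first assertion for $G$ discrete and $\mathcal F$ the finite subgroups. Compatibility with induction turns out to be automatic. We follow the plan of Lück and Weber, which realizes module maps on attached spheres. Their cellular chains of universal covers are not available in general, since the fixed sets of an orbit need not be discrete. We use homotopy fibres instead and keep only the lowest homology group of each cell.

Taking traces gives classes $\lambda(X,f^m)=\operatorname{tr}_m u(X,f)$, which are Reidemeister traces counting fixed orbits of $f^m$. Let $\Lambda^{\le n}(X,f)$ be the image of $(\operatorname{tr}_1,\dots,\operatorname{tr}_n)$. A *periodic orbit* of $f$ is a periodic point of the induced map on $X/G$.

**Theorem 0.2.** *Let $n\ge1$. A functorial Lefschetz invariant $(\Theta,\theta)$ for finite $G$-CW-complexes vanishes on all maps without periodic orbits of period at most $n$ if and only if the transformation $U\to\Theta$ factors through $\Lambda^{\le n}$. Thus $(\lambda(X,f),\dots,\lambda(X,f^n))$ is the universal invariant with this vanishing property.*

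We give an explicit basis of $\Lambda^{\le n}(X,f)$. For fixed points instead of fixed orbits, the answer is a quotient $\lambda^{\rm fix}$ of $\lambda$.

**Theorem 0.3.** *Suppose that $G$ is discrete, or that $G$ is a Lie group and $\mathcal F$ consists of compact subgroups. Among the functorial Lefschetz invariants for finite $G$-CW-complexes that vanish on fixed point free maps, $\lambda^{\rm fix}$ is universal. For proper actions of discrete groups, it is Weber's generalized equivariant Lefschetz invariant $\lambda_G$.*

The characterizations in [GW] and [Wr] prescribe values on wedges of circles or assume linearity. Theorems 0.2 and 0.3 assume neither. They are stable counterparts of the converse theorems on manifolds in [W2], [KW], [Je] and [MP]: they need no dimension or gap hypotheses, but they do not deform a given map. Finally, we show that the traces of all iterates together do not determine $u$, even for trivial $G$.

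The sections are:

1. The Algebraic Invariant
2. The Geometric Invariant
3. Universality
4. Splitting and Realization
5. The Traces of the Iterates
6. Periodic Orbits and Fixed Points

## 1. The Algebraic Invariant

This section adapts the algebra of [L2, §1] and [W1, §1].

Let $\Gamma$ be a small category with an endofunctor $\phi$. Endomorphisms in $\Gamma$ need not be invertible. A *module* is a contravariant functor from $\Gamma$ to abelian groups. Induction $F_!$ along a functor $F$ is left adjoint to restriction $F^*$, and it takes $\mathbb Z\Gamma(-,x)$ to the free module on $Fx$. Put $\Phi=\phi_!$. A *$\phi$-endomorphism* of $P$ is a map $a\colon\Phi P\to P$, or equivalently a map $P\to\phi^*P$.

Two cases run in parallel through Sections 1–3. In the *finite case*, $\mathcal A$ is the category of finitely generated free modules. In the *dominated case*, it is the category of finitely generated projective modules.

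**Definition 1.1.** The abelian group $U(\Gamma,\phi)$ is generated by the isomorphism classes $[P,a]$ of $\phi$-endomorphisms with $P\in\mathcal A$. The relations are $[P,a]=[P',a']+[P'',a'']$ for all exact sequences $0\to(P',a')\to(P,a)\to(P'',a'')\to0$.

**Lemma 1.2.** *For $w\colon\Phi P\to Q$ and $v\colon Q\to P$ we have*
$$[P,vw]+[Q,0]=[Q,w\,\Phi v]+[P,0].$$
*In particular, $[P,a]$ and $[\Phi P,\Phi a]$ agree modulo classes of zero endomorphisms.*

*Proof.* Use
$$\begin{pmatrix}1&v\\0&1\end{pmatrix}\begin{pmatrix}0&0\\w&w\Phi v\end{pmatrix}=\begin{pmatrix}vw&0\\w&0\end{pmatrix}\begin{pmatrix}1&\Phi v\\0&1\end{pmatrix}.$$
For the last assertion take $Q=\Phi P$, $w=\mathrm{id}$ and $v=a$. ∎

Chain complexes are nonnegatively graded and projective. A complex is *finite* if it is bounded with terms in $\mathcal A$, and *homotopy finite* if it is homotopy equivalent to a finite one. For finite $C$ and a chain map $a\colon\Phi C\to C$, put $u(a)=\sum(-1)^n[C_n,a_n]$.

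**Lemma 1.3.** *The function $u$ extends to homotopy finite complexes, with the following properties.*

*(a) If $h$ is a homotopy equivalence and $ha\simeq b\,\Phi h$, then $u(a)=u(b)$.*

*(b) It is additive on short exact sequences.*

*Proof.* For finite complexes, (b) is clear. Let $C$ be finite and contractible. Its cycle modules $Z_n$ are projective, and stably free in the finite case. After adding complexes $F\xrightarrow{\rm id}F$ with zero endomorphism, we may assume $Z_n\in\mathcal A$. The sequences $0\to Z_n\to C_n\to Z_{n-1}\to0$ then give $u=0$ for every endomorphism of $C$.

For finite complexes, the homotopy in (a) defines an endomorphism of the contractible cone of $h$ with invariant $u(b)-u(a)$. This proves (a) for finite complexes. Transport along homotopy equivalences therefore gives a well-defined extension satisfying (a).

Now let $0\to C\to D\to E\to0$ be exact. Push out along an equivalence $C\to C'$ and pull back along an equivalence $E'\to E$, with $C'$ and $E'$ finite. This gives $0\to C'\to D'\to E'\to0$. Since the sequences split degreewise, the pairs $(D,C)$ and $(D',C')$ are homotopy equivalent. Transport the endomorphism to $(D',C')$ and use additivity for finite complexes. ∎

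## 2. The Geometric Invariant

We work with compactly generated weak Hausdorff spaces. Maps, homotopies and cofibrations of $G$-spaces are equivariant, and *equivalence* means $G$-homotopy equivalence. We identify maps $G/H\to X$ with points of $X^H$. The subgroups $H,K$ always lie in $\mathcal F$.

We use the following standard tools; see [L1, §§1–2]: cellular approximation, CW-approximation, the Whitehead theorem and the gluing lemma. A map of cofibred pairs which is an equivalence on both terms is an equivalence of pairs, also relative to a common cofibred subspace. If $Y$ arises from $B$ by attaching cells of dimension at least $d$, then $(Y^H,B^H)$ is $(d-1)$-connected.

In the finite case, let $\mathcal C$ be the class of finite $G$-CW-complexes. In the dominated case, let it be the class of their homotopy retracts. These have the homotopy type of $G$-CW-complexes and are closed under pushouts along cofibrations. The category $\operatorname{End}(\mathcal C)$ has objects $(X,f)$ with $X\in\mathcal C$ and $f\colon X\to X$. Its morphisms are the maps that commute strictly with the endomorphisms.

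**Definition 2.1.** A *functorial Lefschetz invariant* is a functor $\Theta\colon\operatorname{End}(\mathcal C)\to\mathrm{Ab}$ with elements $\theta(X,f)\in\Theta(X,f)$ such that:

1. For a pushout $X=X_1\cup_{X_0}X_2$ of objects of $\operatorname{End}(\mathcal C)$ with $X_0\to X_2$ a cofibration, $\theta(X)=\theta(X_1)+\theta(X_2)-\theta(X_0)$ in $\Theta(X,f)$.
2. A morphism which is an equivalence induces an isomorphism on $\Theta$ that preserves $\theta$.
3. $\theta(\emptyset)=0$.

As in (1), we omit evident endomorphisms and push-forward maps. The invariant $(U,u)$ is *universal* if for each $(\Theta,\theta)$ there is exactly one natural transformation $\tau\colon U\to\Theta$ with $\tau(u)=\theta$.

The homotopy axiom of [W1] follows by applying (2) to the projection $(X\times I,f\times\mathrm{id})\to(X,f)$. Induction is treated in Corollary 3.5.

For $p\colon Y\to X$ and $x\in X^H$, consider the homotopy fibre
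$$Y_x=\{(y,w)\mid y\in Y^H,\ w\text{ a path in }X^H\text{ from }x\text{ to }p(y)\}.$$

**Definition 2.2.** The objects of $\Pi(X)$ are the maps $x\colon G/H\to X$. The set of morphisms from $x$ to $z\colon G/K\to X$ is $\pi_0((G/K)_x)$.

This is the discrete fundamental category of [L1, §8]. A morphism $[\sigma,w]$ is represented by a map $\sigma\colon G/H\to G/K$ and a path $w$ from $x$ to $z\sigma$. It induces
$$Y_z\to Y_x,\qquad(y,v)\mapsto(y\sigma,\,w*v\sigma),$$
which is natural in $Y$ and well defined up to homotopy. This defines composition in $\Pi(X)$. For $B\subseteq Y$, it also makes
$$\mathcal H_n(Y,B;p)\colon x\mapsto H_n(Y_x,B_x)$$
a module.

**Lemma 2.3.** *If $Y$ arises from $B$ by attaching $n$-cells with centres $c_e\colon G/K_e\to Y$, then $\mathcal H_n(Y,B;p)\cong\bigoplus_e\mathbb Z\Pi(X)(-,pc_e)$.*

*Proof.* Enlarge $B$ to the complement of the centres, which deformation retracts onto $B$, and apply excision. Contracting each open cell to its centre shows that its contribution is
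$$H_n\big((G/K_e)_x\times(\mathbb R^n,\mathbb R^n\smallsetminus0)\big)=H_0((G/K_e)_x).$$
This identification is natural in $x$. ∎

For a $G$-CW-pair over $X$ we obtain a free chain complex
$$C_n(Y,B;p)=\mathcal H_n(Y_n\cup B,\,Y_{n-1}\cup B;p),$$
whose differential is the boundary map of a triple. It has two formal properties.

*Base change.* For $h\colon X\to X'$, the maps $Y_x\to Y_{hx}$ induce $\Pi(h)_!C(Y,B;p)\to C(Y,B;hp)$. This preserves bases, so it is an isomorphism.

*Functoriality.* A morphism of pairs over $X$ is a map $k\colon(Y,B)\to(Y',B')$ together with a homotopy $\omega\colon p\simeq p'k$. It acts on homotopy fibres by $(y,w)\mapsto(ky,w*\omega(y))$, and so gives a chain map when $k$ is cellular. Since $(Y\times I)_x=Y_x\times I$, the complex of a cylinder is $C(Y,B;p)\otimes C(I)$. By cellular approximation, $C$ is therefore a functor from homotopy classes of morphisms to chain homotopy classes.

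If $k$ is an equivalence of pairs, then $(k,\omega)$ is invertible up to homotopy. Thus $C$ extends to pairs equivalent to $G$-CW-pairs. For a cofibred pair of spaces in $\mathcal C$, it is homotopy finite. In the dominated case this uses that a homotopy retract of a finite free complex is equivalent to a finite projective one [L1, §11].

Let $\phi=\Pi(f)$, and let $p\colon(Y,g)\to(X,f)$ be a morphism with $g(B)\subseteq B$. Then $g$ induces
$$\Phi C(Y,B;p)\cong C(Y,B;fp)\to C(Y,B;p).$$

**Definition 2.4.** Put $U(X,f)=U(\Pi(X),\phi)$. Let $u(Y,B)\in U(X,f)$ be the invariant of this chain map. For $p=\mathrm{id}$ and $B=\emptyset$, we denote it by $u(X,f)$.

For proper actions of discrete groups this is Weber's invariant. Indeed, the natural map from the path space $X_x$ to the universal cover of $X^H$ at $x$ identifies the two chain complexes, basis by basis.

**Proposition 2.5.** *The pair $(U,u)$ is a functorial Lefschetz invariant.*

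*Proof.* Induction along $\Pi(h)$ makes $U$ a functor. If $h$ is an equivalence, then $\Pi(h)$ is an equivalence of categories commuting with the endofunctors, so $U(h)$ is bijective. It preserves $u$ by base change and Lemma 1.3(a). Axiom (3) is clear.

For a pushout as in (1), choose a CW-model of $X_0$ and extend it to models of $X_1$ and $X_2$. Their union is a model of $X$. Hence $C(X_2,X_0)\to C(X,X_1)$ is a homotopy equivalence. Lemma 1.3 gives
$$u(X)-u(X_1)=u(X,X_1)=u(X_2,X_0)=u(X_2)-u(X_0).\qquad∎$$

## 3. Universality

We prove Theorem 0.1 in both cases at once. Fix an invariant $(\Theta,\theta)$ and an object $(X,f)$. For an endomorphism of a pair $(W,Y)$, write $\theta(W,Y)=\theta(W)-\theta(Y)\in\Theta(W)$.

A *pair under $X$* is a pair $(W,Y)$ with cofibrations $X\subseteq Y\subseteq W$ such that $j\colon X\to W$ is an equivalence. Homotopies of maps between such pairs are relative to $X$. Equivalences and homotopy retractions restrict to the identity on $X$. The pair is *admissible* if $W,Y\in\mathcal C$ and, in the finite case, the inclusions are inclusions of subcomplexes.

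For an endomorphism $k$ of an admissible pair extending $f$, put
$$\langle k\rangle_\theta=j_*^{-1}\theta(W,Y)\in\Theta(X,f).$$
The *suspension* of $(W,Y)$ is $(W\times I,\ W\times\partial I\cup Y\times I)$, regarded as a pair under $X\times0$.

**Lemma 3.1.** *(a) If $e\colon(W,Y)\to(W',Y')$ is an equivalence of admissible pairs and $ek\simeq k'e$, then $\langle k\rangle_\theta=\langle k'\rangle_\theta$.*

*(b) On the suspension, $\langle k\times\mathrm{id}\rangle_\theta=-\langle k\rangle_\theta$.*

*(c) If $h\colon(X,f)\to(X',f')$ is a morphism and $(W\cup_XX',Y\cup_XX')$ is admissible, then $\langle k\cup f'\rangle_\theta=h_*\langle k\rangle_\theta$.*

*Proof.* (a) In the finite case, first make $e$ cellular. Form the mapping cylinder pair of $e$, with $X\times I$ collapsed to $X$. If $\omega\colon ek\simeq k'e$, define an endomorphism of it by $k'$ on $W'$ and by
$$[y,t]\mapsto\begin{cases}[ky,2t],&t\le\frac12,\\ \omega(y,2t-1),&t\ge\frac12.\end{cases}$$
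Both end inclusions are equivalences of pairs, commute with the endomorphisms, and agree on $X$. Apply axiom (2).

(b) Project to $W$. Additivity gives the value $\theta(W)-\big(2\theta(W)+\theta(Y)-2\theta(Y)\big)=-\theta(W,Y)$.

(c) Subtract the additivity formulas for the two pushouts. ∎

Let $\mathbf x=(x_i\colon G/H_i\to X)$ be a finite list, and let $d\ge1$. Glue $G/H_i\times D^d$ to $X$ by $x_i$ along $G/H_i\times\{*\}$, where $*\in S^{d-1}$. This gives the *standard pair* $(D^d(\mathbf x),S^{d-1}(\mathbf x))$ of dimension $d$. Collapsing $X\times I$ to $X$ shows that its suspension is equivalent to the standard pair of dimension $d+1$.

**Definition 3.2.** Let $d\ge3$. In the finite case, a *$d$-block* is an admissible pair equivalent to a standard pair of dimension $d$. In the dominated case, it is an admissible pair which is a homotopy retract of such a standard pair. Its module is
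$$M(W,Y)=\Pi(j)^*\mathcal H_d(W,Y;\mathrm{id}_W).$$

By Lemma 2.3, the module of a standard pair is free on the $x_i$. So the module of a block lies in $\mathcal A$.

For CW-pairs whose relative cells all have dimension $d$, the complex $C$ is naturally $\mathcal H_d$ placed in degree $d$. This identification passes to homotopy retracts. Hence every endomorphism $k$ of a $d$-block extending $f$ satisfies
$$\langle k\rangle_u=(-1)^d[M(W,Y),M(k)].\tag{3.1}$$

The next lemma extends [L2, Lemma 4.2] and its equivariant version in [W1, §3].

**Lemma 3.3.** *(a) Let $B,B'$ be $d$-blocks and let $h\colon X\to X$ be a map. Then $M$ is a bijection from the homotopy classes of maps $B\to B'$ extending $h$ to $\operatorname{Hom}(M(B),\Pi(h)^*M(B'))$.*

*(b) Every $P\in\mathcal A$ is the module of a $d$-block.*

*Proof.* (a) A retract of a bijection is a bijection, so we may assume that $B$ and $B'=(W,Y)$ are standard. The homotopy classes then form the set $\prod_i\pi_d(W^{H_i},Y^{H_i},hx_i)$.

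For $x\in X^H$, take homotopy fibres over $W$. The space $W_x$ is contractible. The space $Y_x$ is $(d-2)$-connected, hence simply connected. The path fibration and the Hurewicz theorem give natural isomorphisms
$$\pi_d(W^H,Y^H,x)\cong\pi_d(W_x,Y_x)\cong M(B')(x).$$
Under the same isomorphisms for $B$, the $i$-th disc corresponds to the $i$-th basis element. The Yoneda lemma finishes the proof.

(b) In the finite case, every object of $\Pi(X)$ is isomorphic to one in the $0$-skeleton, and standard pairs on such objects are admissible.

In the dominated case, write $P$ as the image of an idempotent $\varepsilon$ of $M(B)$, with $B$ standard. By (a), $\varepsilon=M(e)$ for a map $e$ with $e^2\simeq e$. Let $T$ be the mapping telescope of $e$ relative to $X$, and let $\iota\colon B\to T$ be its first stage. The homotopy $e\simeq e^2$ gives a map $\rho\colon T\to B$ that equals $e$ on every stage.

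The fixed sets of both spaces of $T$ have the same components as those of $X$. Their homotopy groups at points of $X$ are colimits along the idempotent $e_*$, and $\iota\rho$ induces the identity on them. Thus $\iota\rho$ is an equivalence, and $T$ is a block. Since $M(\iota)$ is surjective, $M(\rho)$ is injective and $M(\rho\iota)=\varepsilon$, we get $M(T)\cong P$. ∎

The dominated case needs a finiteness statement of the kind introduced by Wall [Wa].

**Lemma 3.4.** *A finitely dominated $G$-space is equivalent to a $G$-CW-complex $X$ with finite skeleta. For some $N$, this complex can be deformed into $X_{N+1}$ relative to $X_N$.*

*Proof.* We use a consequence of the homotopy extension property. Let $A\subseteq L\subseteq X$ be subcomplexes. If a deformation of $X$ into $L$ keeps $A$ inside $L$, then $X$ can be deformed into $L$ relative to $A$.

Suppose that $A$ is finite and that $A\to X$ has a right homotopy inverse and is $n$-connected on all fixed sets. A domination provides this for $n=0$. Replace $X$ by a complex obtained from $A$ by attaching cells of dimension greater than $n$. Choose a deformation of $X$ into $A$, and a finite subcomplex $L$ containing the track of $A$. Then $X$ deforms into $L$ relative to $A$.

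For $q\le n+1$, the boundary of a map $(D^q,S^{q-1})\to(X^H,L^H)$ can be pushed into $A^H$ within $L^H$. The deformation then moves the disc into $L^H$. So $L\to X$ is $(n+1)$-connected on fixed sets, and it again has a right homotopy inverse. Iterating gives a model with finite skeleta.

The identity of this model is homotopic to a map into some $X_N$. A cellular such homotopy keeps $X_N$ inside $X_{N+1}$, which gives the second assertion. ∎

*Proof of Theorem 0.1.* By Proposition 2.5, it remains to construct $\tau$ and to show that it is unique.

**Step 1: Definition.** Given $(P,a)$ and $d\ge3$, use Lemma 3.3 to realize it by an endomorphism $k_a$ of a $d$-block. Put
$$\tau_d(P,a)=(-1)^d\langle k_a\rangle_\theta.$$
By Lemma 3.3(a), an isomorphism of $\phi$-endomorphisms is realized by an equivalence of blocks which commutes with the endomorphisms up to homotopy. By Lemma 3.1(a), $\tau_d(P,a)$ therefore depends only on the isomorphism class.

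**Step 2: Additivity.** Given $0\to(P',a')\to(P,a)\to(P'',a'')\to0$, split the sequence of modules. Choose blocks $(W',Y')$ and $(W'',Y'')$ for $P'$ and $P''$. Their union $(W,Y)$ along $X$ is a block for $P$. Constructing $k_a$ separately on the two parts, we arrange that it restricts to $k_{a'}$ on $(W',Y')$. Then
$$\theta(W,Y)=\theta(W,W'\cup Y)+\theta(W'\cup Y,Y)=\theta(W,W'\cup Y)+\theta(W',Y').$$
The inclusion $(W'',Y'')\to(W,W'\cup Y)$ is an equivalence, so its target is a block. The map from $M(W,Y)$ to its module is the projection $P\to P''$. Hence $k_a$ induces $a''$ on this module.

Thus $\tau_d$ is a homomorphism $U(X,f)\to\Theta(X,f)$. By (3.1), every endomorphism $k$ of a $d$-block extending $f$ satisfies
$$\tau_d\langle k\rangle_u=\langle k\rangle_\theta.\tag{3.2}$$
For each $d$, the classes $\langle k\rangle_u$ generate $U(X,f)$.

**Step 3: Independence of $d$.** The suspension of a $d$-block is a $(d+1)$-block. Apply Lemma 3.1(b) to both $u$ and $\theta$. Then (3.2) gives $\tau_{d+1}=\tau_d$, and we call this map $\tau$. It also follows that $\tau\langle k\rangle_u=\langle k\rangle_\theta$ for every admissible pair with an iterated suspension that is a block.

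**Step 4: Naturality.** Let $h\colon(X,f)\to(X',f')$ be a morphism. In the dominated case, the pushout of a block along $h$ is a block. In the finite case this holds for standard blocks with $d\ge\dim X'+2$, even if $h$ is not cellular. Lemma 3.1(c) gives
$$\tau h_*\langle k\rangle_u=\tau\langle k\cup f'\rangle_u=\langle k\cup f'\rangle_\theta=h_*\tau\langle k\rangle_u.$$

**Step 5: The equation $\tau(u)=\theta$.** By Step 4 and axiom (2), this equation is invariant under morphisms that are equivalences. Using mapping cylinders as in Lemma 3.1(a), we may assume that $f$ is cellular and, in the dominated case, that $X$ is as in Lemma 3.4. In the finite case put $N=\dim X$.

For $f$-invariant subcomplexes $B\subseteq A\subseteq X$ lying in $\mathcal C$, consider the admissible pair
$$E(A,B)=(X\times I,\ X\times0\cup B\times I\cup A\times1)$$
with the endomorphism $f\times\mathrm{id}$. By additivity its value is $\langle E(A,B)\rangle_\theta=\theta(B)-\theta(A)$. Hence
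$$\theta(X,f)=-\sum_{n=0}^N\langle E(X_n,X_{n-1})\rangle_\theta-\langle E(X,X_N)\rangle_\theta.$$
The same formula holds for $u$. In the finite case the last term is zero. By Step 3, it suffices to show that the remaining pairs become blocks after two suspensions.

Let $\chi_i\colon G/H_i\times D^n\to X_n$ be the characteristic maps of the $n$-cells, with centres $x_i$. Regard $D^n\times I$ as an $(n+1)$-disc based at $(0,0)$. The maps $\chi_i\times\mathrm{id}$ define
$$(D^{n+1}(\mathbf x),S^n(\mathbf x))\to E(X_n,X_{n-1}).$$
This is an equivalence on the larger spaces. The smaller spaces arise by attaching the same cells $G/H_i\times D^n\times1$ to subspaces that deformation retract onto $X$. By the gluing lemma, the map is an equivalence of pairs.

In the dominated case, let $h_t$ deform $X$ into $X_{N+1}$ relative to $X_N$. Then $(x,t)\mapsto(h_t(x),t)$ maps $E(X,X_N)$ to $E(X_{N+1},X_N)$. Its composite with the inclusion is homotopic to the identity through the maps $(x,t)\mapsto(h_{st}(x),t)$. So $E(X,X_N)$ is a homotopy retract of a standard pair, as required.

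**Step 6: Uniqueness.** A natural transformation taking $u$ to $\theta$ must take each generator $\langle k\rangle_u$ to $\langle k\rangle_\theta$. ∎

**Corollary 3.5.** *Let $\alpha\colon G\to G'$ be a continuous homomorphism with $\alpha(\mathcal F)\subseteq\mathcal F'$. There is a unique natural map $\alpha_*\colon U_G\to U_{G'}\circ\operatorname{ind}_\alpha$ preserving $u$. For any natural map $\alpha_*\colon\Theta_G\to\Theta_{G'}\circ\operatorname{ind}_\alpha$ preserving $\theta$, we have $\tau_{G'}\alpha_*=\alpha_*\tau_G$.*

*Proof.* Induction preserves cells, pushouts, cofibrations and homotopies. So composing an invariant for $G'$ with induction gives an invariant for $G$. Both assertions now follow from Theorem 0.1. ∎

## 4. Splitting and Realization

From now on we consider the finite case. The first result extends the $K_0$ part of the splitting in [W1, §4] to Lie groups. Let $\Pi_H\subseteq\Pi(X)$ be the full subcategory on the objects of orbit type $(H)$.

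**Proposition 4.1.** *If $G$ is a Lie group and $\mathcal F$ consists of compact subgroups, then*
$$U(X,f)\cong\bigoplus_{(H)}U(\Pi_H,\phi|_{\Pi_H}).$$

*Proof.* Subconjugacy is a partial order on conjugacy classes of compact subgroups, and $\phi$ preserves types. After ordering bases by type, all matrices are block triangular. Taking the diagonal block of type $(H)$ is thus an additive functor commuting with $\Phi$. These functors give a homomorphism to the direct sum. By triangularity, it is inverse to the map induced by the inclusions. ∎

For compact $G$ and all closed subgroups, this gives $U(\mathrm{pt})=\bigoplus_{(H)}U(\pi_0(N_GH/H),\mathrm{id})$.

The next consequence of Section 3 answers the realization question of [Kü] for all $G$ and $(X,f)$.

**Proposition 4.2.** *For every $z\in U(X,f)$ there is an inclusion $i\colon(X,f)\to(Y,g)$ of finite complexes such that $\Pi(i)$ is an equivalence and $u(Y,g)=i_*z$.*

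*Proof.* Write $z-u(X,f)=[P,a]-[Q,b]$. Realize $a$ on a standard $3$-block and $b$ on a standard $4$-block, and put $Y=S^2(\mathbf x)\cup_XS^3(\mathbf y)$. Attaching these spheres does not change the fundamental groupoids of the fixed sets, so $\Pi(i)$ is an equivalence. Now use (3.1) and additivity. ∎

## 5. The Traces of the Iterates

Let $\mathcal L_m$ be the set of morphisms $\phi^mx\to x$ in $\Gamma$, modulo the equivalence relation generated by
$$\beta\gamma\sim\gamma\,\phi^m(\beta)\qquad(\gamma\colon\phi^mx\to y,\ \ \beta\colon y\to x).$$
The functor $\phi$ acts on $\mathcal L_m$. Taking $\gamma=\mathrm{id}$ shows that $\phi^m$ acts trivially, so we get an action of the cyclic group $C_m$.

The sum of the diagonal entries of a $\phi^m$-endomorphism is an element of $\mathbb Z[\mathcal L_m]$. By the defining relation, it is independent of the basis. We obtain homomorphisms
$$\operatorname{tr}_m\colon U(\Gamma,\phi)\to\mathbb Z[\mathcal L_m],\qquad[P,a]\mapsto\operatorname{tr}(a\circ\Phi a\circ\dots\circ\Phi^{m-1}a).$$

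**Definition 5.1.** For $\Gamma=\Pi(X)$, put $\Lambda(X,f)=\mathbb Z[\mathcal L_1]$ and $\lambda(X,f)=\operatorname{tr}_1u(X,f)$.

Functoriality of the chain complex gives $\operatorname{tr}_mu(X,f)=\lambda(X,f^m)$.

The *graph* of a matrix $(a_{ij})$ has an edge $j\to i$ whenever $a_{ij}\ne0$. Call the matrix *$n$-acyclic* if its graph has no closed directed walk of length between $1$ and $n$. The traces $\operatorname{tr}_1,\dots,\operatorname{tr}_n$ vanish on such a matrix.

For $b\colon\Phi^mP\to P$, let $V_m(b)$ be the class of the cyclic endomorphism of $P\oplus\dots\oplus\Phi^{m-1}P$. It is given by the identities $\Phi(\Phi^iP)\to\Phi^{i+1}P$ for $i<m-1$, and by $b$ for $i=m-1$.

**Theorem 5.2.** *The kernel of $(\operatorname{tr}_1,\dots,\operatorname{tr}_n)$ is generated by the classes of $n$-acyclic matrices. The quotient of $U(\Gamma,\phi)$ by this kernel is free abelian on the $V_m(\alpha)$, where $m\le n$ and $\alpha$ runs through representatives of $\mathcal L_m/C_m$.*

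We use companion matrices, as in Almkvist's work [Al]. The filtration and the transfer argument are modelled on those for Witt vectors with coefficients in [DKNP, §1]. We need them before completion, with control of the matrices.

*Proof.* **Step 1: A filtration.** Give $TP=\bigoplus_{i\ge0}\Phi^iP$ the $\phi$-endomorphism defined by the inclusion $\Phi TP\subseteq TP$. Let $c$ be a sequence of maps $c_j\colon\Phi^NP\to\Phi^{N-j}P$ for $1\le j\le N$. It defines a morphism
$$\mu_c\colon T(\Phi^NP)\to TP,\qquad\mu_c|_{\Phi^{N+i}P}=\mathrm{incl}-\sum_j\Phi^ic_j.$$
By triangularity, $\mu_c$ is injective and its image is complementary to $\bigoplus_{i<N}\Phi^iP$. Its cokernel $L(c)$ is therefore this finite sum. The endomorphism of $L(c)$ is given by identities from level $i$ to level $i+1$, and by the $c_j$ from level $N-1$ to level $N-j$.

Say that $c$ has *order at least $m$* if $c_j=0$ for all $j<m$. Let $F_m$ be generated by the $[L(c)]$ with $c$ of order at least $m$. Taking $N=1$ shows that $F_1=U(\Gamma,\phi)$ and that every $F_m$ contains the zero endomorphisms. Also $V_m(b)=[L(0,\dots,0,b)]\in F_m$.

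In a generator of $F_{m+1}$, each edge raises the level by one or lowers it by at least $m$. So these generators are $m$-acyclic.

**Step 2: Generators of $F_m/F_{m+1}$.** Write $\equiv$ for congruence modulo $F_{m+1}$. By Lemma 1.2, $V_m(\Phi b)\equiv V_m(b)$.

Let $c$ have order at least $m$. If $N<m$, then $[L(c)]\equiv0$. Otherwise take any $b\colon\Phi^{N+m}P\to\Phi^NP$. The composite $\mu_c\,\mu_{(0,\dots,0,b)}$ has the form $\mu_{c'}$. Cross terms lower the level by at least $2m$, so $c'$ has order at least $m$ and $c'_m=\Phi^mc_m+b$. The exact sequence of cokernels gives
$$[L(c)]+V_m(b)=[L(c')].\tag{5.1}$$

Taking $b=-\Phi^mc_m$ yields $[L(c)]\equiv-V_m(-c_m)$. The same applies to the sequence $(0,\dots,0,c_m)$, so $[L(c)]\equiv V_m(c_m)$. Now (5.1), with $c=(0,\dots,0,b_1)$ and $b=\Phi^mb_2$, shows that
$$V_m(b_1)+V_m(b_2)\equiv V_m(b_1+b_2).$$

The construction $V_m$ preserves exact sequences. So it takes a matrix whose only nonzero entry is off the diagonal to zero modulo $F_{m+1}$. Decomposing a matrix into its entries, we see that $F_m/F_{m+1}$ is generated by the $V_m(\alpha)$ for morphisms $\alpha\colon\phi^mx\to x$. By Lemma 1.2 for $\phi^m$, and since $V_m(\phi\alpha)\equiv V_m(\alpha)$, this element depends only on the class of $\alpha$ in $\mathcal L_m/C_m$.

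**Step 3: Independence.** The $m$-th iterate of the cyclic endomorphism associated with $b$ is $\bigoplus_{i<m}\Phi^ib$. Therefore
$$\operatorname{tr}_mV_m(\alpha)=\sum_{i=0}^{m-1}[\phi^i\alpha].$$
For distinct $C_m$-orbits these elements are linearly independent. Since $\operatorname{tr}_m$ vanishes on $F_{m+1}$, the generators in Step 2 form a basis, and $F_m\cap\ker\operatorname{tr}_m=F_{m+1}$. By induction, the kernel of $(\operatorname{tr}_1,\dots,\operatorname{tr}_n)$ is $F_{n+1}$. Both assertions follow. ∎

## 6. Periodic Orbits and Fixed Points

We first localize $\lambda$ near the fixed orbits. The argument is Hopf's subdivision argument, arranged so that it needs no triangulation of $X$. Choose a metric on the finite CW-complex $X/G$. All diameters are measured there.

**Lemma 6.1.** *For every $\varepsilon>0$, the element $\lambda(X,f)$ is an integral combination of classes of morphisms $[\sigma,w]\colon fx\to x$ whose paths $w$ have diameter less than $\varepsilon$.*

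*Proof.* Triangulate each characteristic disc $D^p$ so that the images of its simplices have diameter less than $\delta$. Use the sets $G/H\times s$, for open simplices $s$ in the interior of $D^p$, as new cells. Order them lexicographically by $(p,\dim s)$. There are at most $R=(\dim X+1)^2$ stages, and each cell is attached to cells of earlier stages, possibly of higher dimension. A *cell subcomplex* is a closed union of new cells.

Let $A_e$ be the smallest cell subcomplex containing a cell $e$, and let $B_e$ be the smallest one containing $f(A_e)$. Then
$$\operatorname{diam}A_e\le2R\delta,\qquad\operatorname{diam}B_e\le\operatorname{diam}f(A_e)+4R\delta.$$
By uniform continuity, we may choose $\delta$ so that every $B_e$ has diameter less than $\varepsilon$.

We construct a finite $G$-CW-complex $Z$, with one cell $e'$ for each $e$, and a map $r\colon Z\to X$. Each cell subcomplex $A$ will correspond to a subcomplex $Z_A$ for which $r\colon Z_A\to A$ is an equivalence. Proceed in the order of the cells. Lift the attaching map of $e$ up to homotopy to a cellular map into $Z_{A_e\smallsetminus e}$, and attach $e'$ along it. Extend $r$ by this homotopy and the characteristic map of $e$. The gluing lemma preserves the required property.

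Next we construct a cellular map $g\colon Z\to Z$ and a homotopy $\omega\colon fr\simeq rg$ with
$$g(Z_{A_e})\subseteq Z_{B_e},\qquad\omega(Z_{A_e}\times I)\subseteq B_e.$$
Since $e_1\subseteq A_e$ implies $B_{e_1}\subseteq B_e$, these conditions hold inductively on the boundary of $e'$. The pair $(g,\omega)$ extends over $e'$ because $Z_{B_e}\to B_e$ is an equivalence. Cellular approximation inside $Z_{B_e}$, relative to the boundary, makes the extension cellular.

The morphism $(g,\omega)$ induces an endomorphism of $C(Z;r)$ that represents $u(X,f)$. Its restriction $(Z_{A_e},fr)\to(Z_{B_e},r)$ is a morphism over $B_e$. By base change, all entries in the column of $e'$ are combinations of morphisms with paths in $B_e$. This holds in particular for the diagonal entry. ∎

**Corollary 6.2.** *If $f$ has no fixed orbit, then $\lambda(X,f)=0$.*

*Proof.* The induced map of the compact space $X/G$ moves every point by at least some $\varepsilon>0$. So there is no path as in Lemma 6.1. ∎

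*Proof of Theorem 0.2.* If $\tau$ factors through $\Lambda^{\le n}$, apply Corollary 6.2 to $f,\dots,f^n$.

Conversely, suppose that $\theta$ has the vanishing property. By Theorem 5.2, we must show that $\tau[a]=0$ for every $n$-acyclic matrix $a$ over $\Pi(X)$. We may assume that its basis objects $x_i$ lie in the $0$-skeleton.

Let $X'=X\times S^1$, with $G$ acting trivially on $S^1$. Let $f'$ be the product of $f$ with an irrational rotation. It has no periodic orbits. The projection is a morphism $(X',f')\to(X,f)$, and $\Pi(X')\to\Pi(X)$ is surjective on morphism sets. So we can lift $a$ to a matrix $a'$ on the objects $(x_i,1)$, lifting zero entries to zero.

Realize $a'$ by an endomorphism $k$ of a standard $3$-block $(W,Y)$ under $X'$. Applying Lemma 3.3 to each disc separately, we arrange that the $j$-th disc maps into the union of $X'$ and the discs $i$ with $a'_{ij}\ne0$.

A periodic orbit of $k$ never enters the invariant subspace $X'$. It therefore follows a closed walk in the graph of $a'$, and its period exceeds $n$. Hence $\theta(W)$ and $\theta(Y)$ vanish, and $\tau[a']=0$. By naturality, $\tau[a]=0$. ∎

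**Definition 6.3.** Let $\Lambda^{\rm fix}(X,f)$ be the quotient of $\Lambda(X,f)$ by the classes that have a representative $(\sigma,w)$ with $\sigma\ne\mathrm{id}$. Let $\lambda^{\rm fix}$ be the image of $\lambda$.

Induced maps do not change $\sigma$, and along an equivalence representatives can be lifted with the same $\sigma$. So this is again a functorial Lefschetz invariant.

*Proof of Theorem 0.3.* **Step 1: Vanishing.** Call $H$ *rigid* if $(G/K)^H$ is discrete for all $K\in\mathcal F$. If $G$ is discrete, every $H$ is rigid.

In the Lie case, suppose that $(\mathfrak g/\mathfrak h)^H=0$. Invariants of a compact group are exact, so $(\mathfrak g/\mathfrak k)^H=0$ whenever $H\subseteq K$. These are the tangent spaces of the manifolds $(G/K)^H$, so $H$ is rigid. Thus, if $H$ is not rigid, the identity can be moved to another point along a path in $(G/H)^H$. All morphisms of type $H$ then vanish in $\Lambda^{\rm fix}$.

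Suppose that $\lambda^{\rm fix}(X,f)\ne0$. By Lemma 6.1, there are paths of arbitrarily small diameter, each joining some $fx$ to $x$ in $X^H$ for a rigid $H$. Their images in $X/G$ accumulate at a fixed orbit $O$.

The usual radial construction in the cells gives arbitrarily small invariant neighbourhoods that deformation retract onto $O$. Choose two of them, $N'\subseteq N$, with $f(N')\subseteq N$. One of our paths lies in $N'$. Join its endpoint $x$ to a point $z\in O^H$ within $(N')^H$. Then $z$ and $fz$ are joined in $N^H$, hence in the discrete space $O^H$. So $fz=z$, and $f$ has a fixed point.

**Step 2: Universality.** Suppose that $\theta$ vanishes on fixed point free maps. By Theorem 0.2, $\tau$ factors through $\Lambda^{\le1}=\Lambda$. Let $\alpha=[\sigma,w]\colon fx\to x$ with $\sigma\ne\mathrm{id}$. We may move $x$ to the $0$-skeleton without changing $\sigma$.

As in Lemma 3.1(a), the reverse of $w$ gives an endomorphism of the mapping cylinder of $x\colon G/H\to X$. It restricts to $\sigma$ and $f$ at the two ends. Through this cylinder, $u(G/H,\sigma)$ is carried to the class of the $1\times1$ matrix $\alpha$. So $\tau[\alpha]$ is the image of $\theta(G/H,\sigma)$. This is zero, because a self-map of an orbit with a fixed point is the identity. Hence $\tau$ factors through $\Lambda^{\rm fix}$. The factorization is unique because $U\to\Lambda^{\rm fix}$ is surjective.

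**Step 3: Comparison.** Let $G$ be discrete and let $\mathcal F$ be the finite subgroups. All morphisms in the relation defining $\mathcal L_1$ are then isomorphisms. So $\Lambda^{\rm fix}$ is free on the morphisms $[\mathrm{id},w]\colon fx\to x$ modulo twisted conjugation by $\operatorname{Aut}(x)$, with $x$ running through the isomorphism classes of objects. This is the group $\Lambda_G(X,f)$ of [W1, §5]. Weber's trace, like ours, sums the diagonal entries and discards the terms with $\sigma\ne\mathrm{id}$. ∎

We close by showing that the quotients $\Lambda^{\le n}$ together still lose information. For general noncommutative rings, the corresponding phenomenon is due to Sheiham [Sh]. The following example exhibits it for self-maps of a finite complex.

**Example 6.4.** Let $G$ be trivial. In the multiple HNN extension
$$\langle g,t_2,t_3,\dots\mid t_kgt_k^{-1}=g^k\rangle,$$
the element $g$ has infinite order and is conjugate to all its positive powers. Every countable recursively presented group embeds in a finitely presented group [Hi]. Let $\pi$ be a finitely presented group containing this one, and let $Z$ be a finite connected complex with fundamental group $\pi$.

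For $b\in\mathbb Z\pi$, let $f_b$ be the self-map of $Y=Z\vee S^2$ that is the identity on $Z$ and multiplies the class of the sphere by $b$. The inclusion of $Z$ identifies $U(Y,f_b)$ with $U(\pi,\mathrm{id})$, and
$$u(Y,f_b)=u(Z,\mathrm{id})+[\mathbb Z\pi,b].$$
Take $b=g-g^2$. Each $b^m$ is a combination of positive powers of $g$ with coefficient sum zero, so its trace vanishes. Hence $\lambda(Y,f_b^m)=\lambda(Y,f_0^m)$ for all $m\ge1$.

The von Neumann dimension of modules over $\mathcal N(\pi)$ is additive on exact sequences, takes directed unions to suprema, and has the value $1$ on $\mathcal N(\pi)$ [L3, Theorem 6.7]. Put $P'=P\otimes_{\mathbb Z\pi}\mathcal N(\pi)$ and
$$\rho[P,a]=\dim\operatorname{colim}\big(P'\xrightarrow{a}P'\xrightarrow{a}\cdots\big).$$
This number is at most the rank of $P$. Since sequential colimits are exact, $\rho$ is a homomorphism $U(\pi,\mathrm{id})\to\mathbb R$.

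Clearly $\rho[\mathbb Z\pi,0]=0$. Since $g$ has infinite order, multiplication by $b$ is injective on $\mathcal N(\pi)\subseteq\ell^2(\pi)$, so $\rho[\mathbb Z\pi,b]=1$. Therefore $u(Y,f_b)\ne u(Y,f_0)$.
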